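\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\id}{\mathsf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}{Remark}

\title{Exact Mean-Field Equations and Persistent Rhythms of Age Dependent Hawkes Processes on Graphs of Bounded Degree}
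\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite network of age dependent Hawkes processes with a refractory period converges to a unique stationary regime, while its mean-field limit may oscillate. We study the case in between, where the network is infinite and each neuron has a fixed finite number of synapses. On every Cayley graph of small enough spectral radius, for instance a regular tree of large degree, we show that the mean input obeys a closed deterministic equation, up to an exponentially decaying transient. This equation determines the law of the network and is $C^1$-close to the mean-field equation, uniformly in time. As a consequence, every linearly stable cycle of the mean-field limit gives an exactly periodic, attracting law of the infinite network. Thus noisy neurons with local interactions can keep a common rhythm forever. On finite expanders of bounded degree, the oscillation lasts for a time exponential in the number of neurons.

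\begin{center}\textbf{R\'esum\'e}\end{center}
Nous consid\'erons des r\'eseaux infinis de processus de Hawkes structur\'es en \^age o\`u chaque neurone poss\`ede un nombre fini de synapses. Sur tout graphe de Cayley de rayon spectral assez petit, l'entr\'ee moyenne v\'erifie asymptotiquement une \'equation ferm\'ee, proche au sens $C^1$ de l'\'equation de champ moyen. Tout cycle lin\'eairement stable de cette derni\`ere donne une loi p\'eriodique et attractive du r\'eseau infini. Sur les graphes expanseurs finis, l'oscillation persiste pendant un temps exponentiel en la taille du r\'eseau.
\end{abstract}

\section{Introduction}

Many large assemblies of noisy units keep a common rhythm, although no single unit is a reliable clock. The oscillations of electrical activity in the brain are a prominent example. They involve a huge number of neurons, each of which fires irregularly and listens to a tiny fraction of the others. Brunel and Hakim \cite{BH} argued, by a diffusion approximation and by simulations, that such sparse networks can oscillate. A mathematical theory has to explain why noise does not destroy the rhythm in the long run.

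In an age dependent Hawkes process \cite{Ch}, the spiking rate of a neuron depends on its synaptic input and on the time since its last spike. Raad, Ditlevsen and L\"ocherbach \cite{RDL} proved two theorems about this model. First, a finite network with a refractory period converges to a unique stationary regime, however strong the interactions are. This extends the stability theory of \cite{BM}. Second, networks with all-to-all coupling converge on bounded time intervals to a mean-field limit; see also \cite{DFH,Ch}. Limits of this kind can have periodic solutions \cite{DL,PPS}. So a lasting rhythm is impossible in a finite network, and possible when both the size of the network and the number of synapses per neuron are infinite.

This article treats the remaining case: the network is infinite or very large, the number of synapses per neuron is fixed, and time is unbounded. We prove that every linearly stable rhythm of the mean-field limit survives, as an exactly periodic law, if the graph averages well enough. Three objects are involved.

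\textbf{The Spectral Radius} $\rho$ of the graph measures how well a neuron averages the activity of its neighbours. For the $D$-regular tree it is $2\sqrt{D-1}/D$. It is our only small parameter. The interactions may be arbitrarily strong, and the threshold for $\rho$ depends on their strength.

\textbf{The Mean Input} $m_t$ is the expected synaptic input of a neuron. In the mean-field limit it solves a closed equation $m=\cG_0[m]$. At finite degree its evolution depends on correlations of all orders.

\textbf{The Response Functional} $\cG$ is obtained by forcing the mean input to follow a given path and letting the fluctuations evolve freely. We show that the forced network forgets its past exponentially fast. This closes the hierarchy of correlations and gives an exact equation $m=\cG[m]$.

In Section \ref{sec:closure} we construct $\cG$ and show that it is $C^1$-close to $\cG_0$. This is our first main result, Theorem \ref{thm:closure}. Known limit theorems on sparse graphs either let the degree diverge \cite{AN,Co} or keep the time horizon bounded \cite{LRW}, and the uniqueness theorem of \cite{GL} for infinite networks requires weak interactions. The usual coupling through common Poisson measures is not sufficient here. When interactions are strong, one extra spike can cause more than one further discrepancy on average, whatever the degree. We therefore compare laws. We derive a backward equation for the effect of one extra spike, cancel its spatial mean with a Lagrange multiplier, and contract the rest by the spectral gap of Bernoulli shifts. This spectral gap is well known \cite{KT,LN}, and so are the graphical construction and the Girsanov formula that we use.

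In Section \ref{sec:rhythm} we prove our second main result, Theorem \ref{thm:rhythm}, on attracting periodic laws. It implies that both uniqueness and convergence to equilibrium fail in infinite networks. Theorem \ref{thm:finite} treats finite expanders, and Proposition \ref{prop:erlang} verifies the hypotheses for the model of \cite[Section 3.3]{RDL}. Periodic laws for spatial Markov systems were obtained in \cite{MS,JK} by rotating Gibbs measures that have a continuous symmetry. They are impossible for finite-range spin systems on $\mathbb Z$ \cite{Mo,RV}, and they are observed numerically in a non-reciprocal Ising model \cite{Av}. Our networks have no Gibbs structure and no internal symmetry. To our knowledge, no periodic law was known for a Hawkes network of bounded degree, and no general theorem transferred mean-field cycles to graphs of bounded degree. Our method does not reach amenable graphs such as $\mathbb Z^3$.

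The Appendix contains two deferred proofs and two auxiliary lemmas.

\subsection*{Notation, Definitions and Core Assumptions}

We write $|\cdot|$ for the $1$-norm on $\R^d$. The time shift $(\theta^r v)_t=v_{t+r}$ acts on paths, on spike trains and on their laws. Given $\gamma>0$, the recent past of a path is measured by
\[
\|v\|_t=\sup_{s\le t}e^{-\gamma(t-s)}|v_s| .
\]
Constants $C$ may change from line to line. They depend only on $\psi,h,\gamma$ below and, in Section \ref{sec:rhythm}, on the cycle. They never depend on the graph or on time. Constants $C',c'$ may also depend on the other quantities that are fixed in the context.

\begin{itemize}
\item[$\Gamma\;\vert$] sites: $\Gamma$ is a countable group with identity $\id$, and $p$ is a finitely supported probability on $\Gamma\setminus\{\id\}$. We let $\rho$ be the norm on $\ell^2(\Gamma)$ of the operator $Pv(g)=\sum_u p(u)v(gu)$. Note that $\sum_u p(u)^2\le\rho^2$. There are $d$ populations, and a \emph{unit} is a pair $i=(k,g)$ with $1\le k\le d$ and $g\in\Gamma$. We omit the site index when it is $\id$.
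\item[$\pi\;\vert$] noise: the $\pi^i$ are independent Poisson random measures (PRMs) on $\R\times\R_+$ with Lebesgue intensity. They generate the filtration $(\mathcal F_t)$.
\item[$h\;\vert$] weight functions: $h:\R_+\to\R^{d\times d}$ is $C^1$, and $|h(t)|+|h'(t)|\le Ce^{-\beta t}$ for some $\beta>0$.
\item[$\psi\;\vert$] rate functions: $\psi^k:\R\times\R_+\to\R_+$ is measurable and $C^2$ in $x$. There are $0<\delta\le a^*$ such that $\psi^k(x,a)=0$ for $a<\delta$ and, for $x$ in any bounded set and uniformly in $a$, the function $\psi^k$ is bounded, is bounded away from zero for $a\ge a^*$, and satisfies $|\partial_x\psi^k|+|\partial_x^2\psi^k|\le C\psi^k$.
\end{itemize}

A \emph{configuration} $z$ gives each unit a set of spike times which is unbounded below and has gaps at least $\delta$. The age $A^i_t$ is the time since the last spike of $i$ strictly before $t$. The output of site $g$ is
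\[
Y^g_t=\int_{-\infty}^{t-}h(t-s)\,z^g(ds)\in\R^d .
\]
We fix $R$ such that $|Y^g_t|\le R-1$ for all configurations. Let $\cB$ be the set of measurable paths $m:\R\to\R^d$ with $|m_t|\le R$. Given predictable inputs $X^g_t\in\R^d$, spikes are produced by thinning:
\begin{equation}\label{eq:thin}
Z^{kg}(dt)=\pi^{kg}\big(dt,[0,\lambda^{kg}_t]\big),\qquad \lambda^{kg}_t=\psi^k(X^{kg}_t,A^{kg}_t).
\end{equation}

\begin{defi}[The network]\label{def:net}
A law on configurations is an \emph{age dependent Hawkes process on $\R$} if the units have no common spikes and have intensities $\psi^k(X^{kg}_t,A^{kg}_t)$ in the natural filtration, where
\begin{equation}\label{eq:input}
X^g_t=\sum_u p(u)Y^{gu}_t .
\end{equation}
The network \emph{released from the history} $m^0\in\cB$ is the solution of \eqref{eq:thin} with $X^g_t=m^0_t$ for $t<0$ and with \eqref{eq:input} for $t\ge0$. Its \emph{mean input} is $m_t=\E X_t$.
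\end{defi}

\begin{ex}[Rates and weights]
One may take $\psi^k(x,a)=f_k(x)\one\{a\ge\delta\}$ with any positive $f_k\in C^2$, and Erlang weight functions $h_{kl}(t)=c_{kl}t^{n_{kl}}e^{-\nu_{kl}t}$ of either sign.
\end{ex}

\begin{ex}[Graphs]\label{ex:graphs}
The $D$-regular tree is a Cayley graph. If $p$ is uniform on the neighbours of $\id$, then $\rho=2\sqrt{D-1}/D$ \cite{Ke1}. Every finitely generated nonamenable group carries a finitely supported $p_0$ with norm less than one \cite{Ke2}. Taking a high convolution power of $p_0$ and conditioning it to avoid $\id$ makes $\rho$ as small as we like.
\end{ex}

All inputs below are bounded by $3R$. On this range let $\Lambda$ be an upper bound for the rates, and let $\lambda_0>0$ be a lower bound for $a\ge a^*$. We call $u$ a \emph{renewal time} of unit $i$ if $\pi^i$ has a point in $\{u\}\times[0,\lambda_0]$ and none in $[u-a^*,u)\times[0,\Lambda]$. At such a time the unit spikes, whatever its input and its past. Let $\sigma_s$ be its first renewal time after $s+a^*$. Then $\sigma_s$ is independent of $\mathcal F_s$, and $\sigma_s-s$ has an exponential tail. We can thus fix $c\in(0,\beta/4)$ such that
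\begin{equation}\label{eq:w}
w_{s,r}:=e^{-\beta(r-\sigma_s)^+}\quad\text{satisfies}\quad \E\, w_{s,r}^4\le Ce^{-16c(r-s)},\qquad r\ge s .
\end{equation}

Restarting at renewal times defines the \emph{isolated} units with a deterministic input $X=m\in\cB$. We write $\cG_0[m]_t=\E Y_t$ for their mean output. The \emph{mean-field equation} is
\begin{equation}\label{eq:mf}
m=\cG_0[m].
\end{equation}
This is the limit system of \cite[Theorem 3.2]{RDL}, with the population sizes absorbed in $h$.

A \emph{switch} is a measurable $\chi:\R\to[0,1]$ that vanishes before some time $t_0$. For $m,n\in\cB$ we consider the forced input
\begin{equation}\label{eq:forced}
X^g_t=m_t+\chi_t\,\xi^g_t,\qquad \xi^g_t=\sum_u p(u)Y^{gu}_t-n_t .
\end{equation}

\begin{prop}\label{prop:wp}
\begin{enumerate}
\item The system \eqref{eq:thin}, \eqref{eq:forced} has a unique solution. It is a function of the PRMs that commutes with the translations of $\Gamma$.
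\item Given $(m,\chi)$, exactly one $n$ satisfies $n_t=\E Y_t$ for all $t$. We write $\PP_{m,\chi}$ for the law of the corresponding solution.
\item Consider two solutions as in Item 2. Suppose that $m=m'$ and $\chi=\chi'=0$ before $t_0$, and that $|m-m'|+|\chi-\chi'|\le\ve$. Then $\sup_{s\le t}|n_s-n'_s|$ and the probability that the solutions differ at a given site before time $t$ are at most $C'\ve$. If instead $\chi=\chi'$, and $m=m'$ on $[t_1,\infty)$, then the probability that they differ at a given site on a given bounded interval tends to $0$ as $t_1\to-\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Before $t_0$ the units are isolated. To find the spikes of a finite set $S$ of sites up to time $t$, explore backwards in time from $S$. When a site $g$ already reached carries a point with mark at most $\Lambda$ at a time $s\in[t_0,t]$, add the sites $gu$ with $p(u)>0$, and continue backwards from $s$. The number of sites reached is dominated by a branching process with bounded rates and offspring, so its mean is at most $C'|S|$. The finitely many points met are then accepted or rejected in chronological order. This proves Item 1.

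Take two solutions that agree before $t_0$, and let $\Xi(t)$ be the probability that they differ at $\id$ before $t$. The first difference at a unit arises while its two ages agree. Hence
\[
\Xi(t)\le C\int_{t_0}^t\big(\Xi(s)+|m_s-m'_s|+|\chi_s-\chi'_s|+|n_s-n'_s|\big)ds,\qquad \E|Y_t-Y'_t|\le 2R\,\Xi(t).
\]
Gronwall's lemma and Picard iteration in $n$ give Item 2 and the first part of Item 3. For the second part, count only differences after time $t_1/2$. This adds two terms to the inequalities: the probability that a unit does not renew in $[t_1,t_1/2)$, and the effect of spikes before $t_1/2$ on $Y$ after $t_0$. Both tend to zero.
\end{proof}

In particular the released network exists. If $m$ is its mean input, then its law is $\PP_{m,\chi}$ with $\chi=\one_{[0,\infty)}$.

\section{An exact mean-field equation}\label{sec:closure}

\paragraph{Setup in this section:}
We fix $\gamma\in(0,c/2]$. We write $\TV_{S,\ell,t}$ for the total variation distance between two laws restricted to the finite set of sites $S$ and to the times $[t-\ell,t]$. \emph{Local convergence} means convergence in all these distances.

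Let $Z$ be the solution with law $\PP_{m,\chi}$, and put $b^{kg}_s=\partial_x\psi^k(X^{kg}_s,A^{kg}_s)$. Fix a unit $i=(k,\id)$ and a time $s$. On $\{A^i_s\ge\delta\}$ we define the \emph{shadow} $\hat Z$ of $Z$. It is obtained by inserting a spike of $i$ at time $s$ and recomputing the later spikes of $i$ alone, with the same PRM and the same input $X^i$. On $\{A^i_s<\delta\}$ we put $\hat Z=Z$. The two configurations differ only in unit $i$ and only on $[s,\sigma_s]$. Therefore
\begin{equation}\label{eq:omega}
\omega^k_{s,r}:=Y_r(\hat Z)-Y_r(Z)\quad\text{satisfies}\quad|\omega^k_{s,r}|\le Cw_{s,r}.
\end{equation}
Let $\kappa^m(t,s)$ be the matrix whose $k$th column is $\E[b^k_s\omega^k_{s,t}]$, computed for isolated units, that is, for $\chi=0$. By \eqref{eq:w} it is bounded by $Ce^{-4c(t-s)}$. We put
\[
(\cL^mv)_t=\int_{-\infty}^t\kappa^m(t,s)v_s\,ds .
\]

\begin{thm}\label{thm:closure}
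There is $\rho_0>0$, depending only on $\psi$ and $h$, such that the following holds whenever $\rho\le\rho_0$.
\begin{enumerate}
\item For every $m\in\cB$, the laws $\PP_{m,\one_{[t_0,\infty)}}$ converge locally as $t_0\to-\infty$ to a law $\PP_m$. We have $\PP_{\theta^rm}=\theta^r\PP_m$ and
\[
\TV_{S,\ell,t}(\PP_m,\PP_{m'})\le C|S|e^{\beta\ell}\|m-m'\|_t .
\]
Put $\cG[m]_t=\E_mY_t$. If $m=\cG[m]$, then $\PP_m$ is an age dependent Hawkes process on $\R$.
\item Let $\PP$ be the law of the network released from any history, and let $m$ be its mean input. Then for $t\ge0$,
\[
|m_t-\cG[m]_t|\le C\rho e^{-2ct},\qquad \TV_{S,\ell,t}(\PP,\PP_m)\le C|S|e^{\beta\ell}\rho e^{-2ct}.
\]
\item Let $m,m',\bar m\in\cB$ and $\Delta=\rho+\|m-\bar m\|_t+\|m'-\bar m\|_t$. Then
\begin{align}
|\cG[m']_t-\cG[m]_t|&\le C\int_{-\infty}^te^{-2c(t-s)}|m'_s-m_s|\,ds,\label{eq:G0}\\
|\cG[m]_t-\cG_0[\bar m]_t|+\big|\tfrac{d}{dt}\big(\cG[m]_t-\cG_0[\bar m]_t\big)\big|&\le C\Delta,\label{eq:G1}\\
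\big|\cG[m']_t-\cG[m]_t-\big(\cL^{\bar m}(m'-m)\big)_t\big|&\le C\Delta^{1/2}\|m'-m\|_t .\label{eq:G2}
\end{align}
The paths $\cG[m]$ are Lipschitz, and derivatives are taken almost everywhere. The same bounds hold for $\cG_0$ in place of $\cG$, with $\rho=0$. In particular $\cL^m$ is the derivative of $\cG_0$ at $m$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:closure}}

The proof has three steps.
\begin{itemize}
\item We bound the total effect of one extra spike, once its mean effect has been cancelled. This is Lemma \ref{lem:spike}.
\item We show that this quantity is the derivative of the law with respect to $m$ and $\chi$. This is Lemma \ref{lem:response}.
\item We compare it with the same quantity for isolated units. This is Lemma \ref{lem:isolated}.
\end{itemize}
By Lemma \ref{lem:gap} in the Appendix, under every $\PP_{m,\chi}$ and at all times,
\begin{equation}\label{eq:xi}
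\|\xi_t\|_{L^2}\le C\rho .
\end{equation}

Fix $(m,\chi)$ and times $t_0\le t$ with $\chi=0$ before $t_0$. We keep $n$ fixed at the value given by Proposition \ref{prop:wp}, so that each intensity is a deterministic function $\lambda^j_r(z)$ of the configuration before $r$. Let $F$ be a bounded function of the spikes up to time $t$ at a finite set $S$ of sites, and let $F^g$ be its translate by $g$. For $s\in[t_0,t]$, let $V_s[F](z)$ be the expectation of $F$ when the network is continued from $z|_{(-\infty,s]}$. Let $\phi^j_s[F](z)$ be the increase of $V_s[F]$ caused by adding a spike of $j$ at time $s$ to $z|_{(-\infty,s)}$. We set it to $0$ if $A^j_s<\delta$. Define
\[
q^j_s[F]=\sum_g\phi^j_s[F^g],\qquad Q^g_s[F]=\big(b^{kg}_sq^{kg}_s[F]\big)_{k\le d},\qquad y_s[F]=\E\, Q_s[F].
\]
By Lemma \ref{lem:var}, the sum converges uniformly and $|q^j_s[F]|\le C'|S|\sup|F|$.

We say that $F\in\cO_t$ if, for every $u\le t$, changing the spikes of one unit on $(-\infty,u]$ changes $F$ by at most $|S|^{-1}e^{-\beta(t-u)}$. The components of $Y_t/C$ belong to $\cO_t$. So does $|S|^{-1}e^{-\beta\ell}$ times the indicator of any event depending on $S\times[t-\ell,t]$. For $F\in\cO_t$, the direct effect of an extra spike satisfies
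\begin{equation}\label{eq:D}
\cD^k_s:=\sum_g\big(F^g(\hat Z)-F^g(Z)\big),\qquad|\cD^k_s|\le w_{s,t},
\end{equation}
because only $|S|$ translates of $F$ depend on the site $\id$.

We now introduce the Lagrange multiplier. There is a unique bounded $v:[t_0,t]\to\R^d$ such that
\begin{equation}\label{eq:lagrange}
\tilde F=F-\int_{t_0}^tv_r\cdot Y_r\,dr\qquad\text{satisfies}\qquad v_s=\chi_s\,y_s[\tilde F].
\end{equation}
Indeed, $y_s[\cdot]$ is linear and vanishes on the components of $Y_r$ for $r\le s$. So \eqref{eq:lagrange} is a backward Volterra equation with a bounded kernel. From now on, $q$, $Q$ and $y$ refer to $\tilde F$.

\begin{lm}\label{lem:spike}
If $\rho\le\rho_0$ and $F\in\cO_t$, then for $s\in[t_0,t]$,
\[
\|q_s\|_{L^2}\le Ce^{-2c(t-s)},\qquad \big|y^k_s-\E[b^k_s\cD^k_s]\big|\le C\rho\,e^{-2c(t-s)} .
\]
\end{lm}

\begin{proof}
Fix $i=(k,\id)$, work on $\{A^i_s\ge\delta\}$, and write $\E_s$ for conditional expectation given $\mathcal F_s$.

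\emph{Step 1. A change of measure.} The input at site $g$ computed from $\hat Z$ exceeds the one computed from $Z$ by $\chi_rp(g^{-1})\omega^k_{s,r}$. Since $p(\id)=0$, the input of $i$ is unchanged. For $j\ne i$ put $\mu^j_r=\lambda^j_r(\hat Z)/\lambda^j_r(Z)-1$, with $0/0=1$. The assumption on $\partial_x\psi$ gives $|\mu^{lg}_r|\le Cp(g^{-1})$. Let $L_s=1$ and
\[
dL_r=L_{r-}\sum_{j\ne i}\mu^j_r\big(Z^j(dr)-\lambda^j_r(Z)\,dr\big).
\]
The sum is finite and $\sum_j(\mu^j_r)^2\le C\rho^2$. The exponential formula for powers of $L$ yields
\[
\E_sL_r^4\le e^{C\rho^2(r-s)},\qquad \E_s(L_r-1)^2\le e^{C\rho^2(r-s)}-1 .
\]
With \eqref{eq:w} and H\"older's inequality, this gives for small $\rho$
\begin{equation}\label{eq:L}
\big(\E_s[L_r^2w_{s,r}^2]\big)^{1/2}\le Ce^{-3c(r-s)},\qquad \E_s\big[|L_t-1|\,w_{s,t}\big]\le C\rho\, e^{-2c(t-s)} .
\end{equation}

By Girsanov's theorem \cite[Chapter VI]{Br}, under $L_t\cdot\PP$ each unit $j\neq i$ has intensity $\lambda^j(\hat Z)$, while $\pi^i$ is still a PRM. So $\hat Z$ has the intensities of the network. Apply \eqref{eq:var} under this measure, first to $\hat Z$ and then to $Z$. For any $G$ as in Lemma \ref{lem:var} we get
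\begin{align*}
\E_s[L_tG(\hat Z)]&=V_s[G]+\phi^i_s[G],\\
\E_s[L_tG(Z)]&=V_s[G]+\E_s\int_s^tL_r\sum_{j\ne i}\big(\lambda^j_r(\hat Z)-\lambda^j_r(Z)\big)\phi^j_r[G]\,dr,
\end{align*}
where $V$ and $\phi$ are evaluated at $Z$. Subtract, take $G=\tilde F^g$ and sum over $g$. Since $L$ is a martingale,
\begin{equation}\label{eq:back}
q^i_s=\E_s[L_t\cD^k_s]+\E_s\int_s^tL_r\Big\{\sum_{j\ne i}\big(\lambda^j_r(\hat Z)-\lambda^j_r(Z)\big)q^j_r-v_r\cdot\omega^k_{s,r}\Big\}dr .
\end{equation}

\emph{Step 2. Cancellation of the mean.} We use Taylor's formula and $v=\chi y$. The expression in braces equals
\[
\chi_r\,\omega^k_{s,r}\cdot\Big(\sum_gp(g^{-1})Q^g_r-y_r\Big)+O\Big(|\omega^k_{s,r}|^2\sum_gp(g^{-1})^2|q^g_r|\Big).
\]
The $Q^g_r$ are the translates of one function of the PRMs, whose mean is $y_r$. By Lemma \ref{lem:gap}, the expression is therefore bounded by $w_{s,r}B_r$, where $\|B_r\|_{L^2}\le C\rho\|q_r\|_{L^2}$. The conditional Cauchy--Schwarz inequality and \eqref{eq:L} give
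\begin{equation}\label{eq:rem}
\big\|q^i_s-\E_s[L_t\cD^k_s]\big\|_{L^2}\le C\rho\int_s^te^{-3c(r-s)}\|q_r\|_{L^2}\,dr .
\end{equation}
By \eqref{eq:D} and \eqref{eq:L}, $|\E_s[L_t\cD^k_s]|\le Ce^{-3c(t-s)}$. Gronwall's lemma gives $\|q_s\|_{L^2}\le Ce^{-(3c-C\rho)(t-s)}$, which is the first claim when $C\rho_0\le c$. The right side of \eqref{eq:rem} is then at most $C\rho e^{-2c(t-s)}$. The second bound in \eqref{eq:L} allows us to replace $L_t$ by $1$, and the second claim follows.
\end{proof}

\begin{lm}\label{lem:response}
Suppose that $m=m'$ and $\chi=\chi'=0$ before $t_0$. Let $\E^\alpha$, $\alpha\in[0,1]$, correspond to the linear interpolation from $(m,\chi)$ to $(m',\chi')$. Then
\begin{equation}\label{eq:der}
\frac{d}{d\alpha}\E^\alpha F=\int_{t_0}^t\Big\{y_s\cdot(m'_s-m_s)+(\chi'_s-\chi_s)\,\E^\alpha[Q_s\cdot\xi_s]\Big\}ds,
\end{equation}
where $y$ and $Q$ are computed at the parameter $\alpha$. Consequently, for all $m,m'\in\cB$, all switches $\chi,\chi'$ and all $F\in\cO_t$,
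\begin{equation}\label{eq:fade}
|\E_{m',\chi'}F-\E_{m,\chi}F|\le C\int_{-\infty}^te^{-2c(t-s)}\big(|m'_s-m_s|+\rho|\chi'_s-\chi_s|\big)ds .
\end{equation}
\end{lm}

\begin{proof}
Fix $\alpha$ and build $v$ and $\tilde F$ at this parameter. Put $\alpha'=\alpha+\ve$. Apply \eqref{eq:var} for $\tilde F$, from time $t_0$, to the network with parameter $\alpha'$. The two networks have the same law up to $t_0$. Using translation invariance to move each site to $\id$, we obtain
\begin{equation}\label{eq:duh}
\E^{\alpha'}\tilde F-\E^\alpha\tilde F=\int_{t_0}^t\sum_k\E^{\alpha'}\big[(\lambda^{k,\alpha'}_s-\lambda^{k,\alpha}_s)\,q^k_s\big]ds .
\end{equation}
Here $\lambda^{k,\alpha}$ is the intensity functional of the unit $(k,\id)$ at parameter $\alpha$. By Proposition \ref{prop:wp}, $n^{\alpha'}-n^\alpha=O(\ve)$. So the two input functionals differ by
\[
\ve(m'_s-m_s)+\ve(\chi'_s-\chi_s)\xi_s-\chi^\alpha_s(n^{\alpha'}_s-n^\alpha_s)+O(\ve^2).
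\]
By Lemma \ref{lem:var}, $Q_s$ and $Q_s\cdot\xi_s$ are bounded and are uniform limits of functions of finitely many sites. By Proposition \ref{prop:wp}, their expectations under $\E^{\alpha'}$ converge to those under $\E^\alpha$ as $\ve\to0$. Hence the right side of \eqref{eq:duh} is $\ve$ times the right side of \eqref{eq:der}, minus $\int v_s\cdot(n^{\alpha'}_s-n^\alpha_s)\,ds$, plus $o(\ve)$. The left side of \eqref{eq:duh} is $\E^{\alpha'}F-\E^\alpha F$ minus the same integral. This proves \eqref{eq:der}.

Lemma \ref{lem:spike} and \eqref{eq:xi} now give \eqref{eq:fade} if $m=m'$ before $t_0$. In general, replace $m'$ by $m$ on $(-\infty,t_0)$ and let $t_0\to-\infty$, using Item 3 of Proposition \ref{prop:wp}.
\end{proof}

\begin{lm}\label{lem:isolated}
Let $\bar m\in\cB$ and $\Delta=\rho+\|m-\bar m\|_t$. Let $\bar\lambda$ be the mean rate of the isolated units with input $\bar m$. Under $\PP_{m,\chi}$ we have $|\E\lambda_t-\bar\lambda_t|\le C\Delta$. For $s\le t$, the vector $\E[b^k_s\omega^k_{s,t}]$ is within $C\Delta e^{\gamma(t-s)}$ of the $k$th column of $\kappa^{\bar m}(t,s)$.
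\end{lm}

\begin{proof}
Drive the isolated unit by the same PRM as the unit $i=(k,\id)$. By \eqref{eq:xi}, $\E|X_u-\bar m_u|\le C\Delta e^{\gamma(t-u)}$ for $u\le t$. Call a point of $\pi^i$ at time $u$ \emph{discordant} if its mark lies between $\psi^k(X^k_u,a)$ and $\psi^k(\bar m^k_u,a)$, where $a$ is the age of the isolated unit or, for $u>s$, of its shadow.

The two units spike together at the last renewal time before $s$. After that they can separate only at a discordant point. So, unless there is a discordant point at some $u\le t$ with $\sigma_u\ge s$, they have the same age at $s$ and the same spikes on $[s,t]$, and so do their shadows. Since $\sigma_u$ is independent of $\mathcal F_u$, the exceptional event has probability at most
\[
C\Delta\int_{-\infty}^te^{\gamma(t-u)}\,\PP(\sigma_u\ge s)\,du\le C\Delta e^{\gamma(t-s)} .
\]
Outside this event the two values of $\omega^k_{s,t}$ agree, and the two values of $b^k_s$ differ by at most $C|X_s-\bar m_s|$. This proves the second claim. The first follows in the same way with $s=t$.
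\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
\emph{Items 1 and 2.} By \eqref{eq:fade}, the laws $\PP_{m,\one_{[t_0,\infty)}}$ are Cauchy for every $\TV_{S,\ell,t}$. Their limits are consistent and define $\PP_m$. Covariance under time shifts is clear. Passing to the limit in \eqref{eq:fade} gives the bound in Item 1, all of Item 2, and \eqref{eq:G0}.

In the approximating network the intensity of unit $(k,g)$ is $\psi^k(X^{kg}_t,A^{kg}_t)$, with $X$ given by \eqref{eq:forced}, and $n_t\to\cG[m]_t$. The ages have uniform exponential tails, and $h$ decays exponentially. So these intensities are approximated in $L^1$, uniformly in $t_0$, by functions of bounded windows. The martingale identities that define the intensities therefore pass to the limit, and the mean rates converge. Under $\PP_m$ the input is thus $m_t-\cG[m]_t+\sum_up(u)Y^{gu}_t$. If $m=\cG[m]$, this is \eqref{eq:input}.

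\emph{Item 3.} The path $\cG[m]$ is the convolution of $h$ with the mean rate. Its derivative is $h(0)$ times the mean rate plus the convolution of $h'$ with the mean rate. Hence \eqref{eq:G1} follows from Lemma \ref{lem:isolated} and $\gamma<\beta$.

For \eqref{eq:G2}, apply \eqref{eq:der} with $\chi=\chi'$ to the components of $Y_t$. For these, $\cD^k_s$ is a component of $\omega^k_{s,t}$. By Lemmas \ref{lem:spike} and \ref{lem:isolated}, the resulting kernel $y$ differs from $\kappa^{\bar m}(t,s)$ by at most
\[
C\min\big(\Delta e^{\gamma(t-s)},\,e^{-2c(t-s)}\big)\le C\Delta^{1/2}e^{-(c-\gamma/2)(t-s)} .
\]
Integrate this against $|m'_s-m_s|\le e^{\gamma(t-s)}\|m'-m\|_t$, which is possible since $\gamma\le c/2$. Then let $t_0\to-\infty$, as in Lemma \ref{lem:response}, and let the switching time tend to $-\infty$. Finally, if $\chi=0$, then $L=1$, $v=0$, and $\xi$ plays no role. So every term containing $\rho$ is absent for $\cG_0$.
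\end{proof}

\section{Persistent rhythms}\label{sec:rhythm}

\paragraph{Setup in this section:}
We suppose that the mean-field equation has a periodic solution that is linearly stable in the following sense.

\begin{defi}\label{def:stable}
Let $m^*$ be a non-constant periodic $C^1$ path, and let $(\cL v)_t=\int_{-\infty}^t\kappa(t,s)v_s\,ds$ have an exponentially decaying kernel. We call $(m^*,\cL)$ a \emph{stable pair} if the following holds for some $C,\gamma>0$. For every $t_0$, and every $v$ that is bounded on left half-lines and solves $v_t=(\cL v)_t$ for $t>t_0$, there is $\vartheta\in\R$ with
\[
|\vartheta|\le C\|v\|_{t_0},\qquad|v_t-\vartheta\dot m^*_t|\le Ce^{-\gamma(t-t_0)}\|v\|_{t_0}\quad(t>t_0).
\]
A \emph{stable cycle} of \eqref{eq:mf} is a solution $m^*$ such that $(m^*,\cL^{m^*})$ is a stable pair.
\end{defi}

For an ordinary differential equation this is the usual condition that the nontrivial Floquet multipliers lie inside the unit disc. The property is preserved when $\gamma$ is decreased, so we may keep $\gamma\le c/2$. We write $T^*$ for the period and put
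\[
\dist_t(m)=\inf_\varphi\|m-\theta^\varphi m^*\|_t .
\]

\begin{thm}\label{thm:rhythm}
Let $m^*$ be a stable cycle of the mean-field equation. There are $\rho_1,\eta,\gamma'>0$ such that the following holds for every $(\Gamma,p)$ with $\rho\le\rho_1$.
\begin{enumerate}
\item There is a non-constant $T$-periodic path $\tilde m=\cG[\tilde m]$ with
\[
|T-T^*|+\sup_{0\le t\le T^*}|\tilde m_t-m^*_t|\le C\rho .
\]
The law $\PP_{\tilde m}$ is an age dependent Hawkes process on $\R$ which is $T$-periodic in time and not stationary. Under this law, $\E|X^g_t-\tilde m_t|\le C\rho$ for all $g$ and $t$.
\item Let $\PP$ be the law of the network released from a history with $\dist_0(m^0)\le\eta$. Then there is a phase $\varphi$ such that for all $S$, $\ell$ and $t\ge0$,
\[
\TV_{S,\ell,t}(\PP,\theta^\varphi\PP_{\tilde m})\le C'|S|e^{\beta\ell}e^{-\gamma't}.
\]
The same holds for every history whose mean-field solution $\bar m$ satisfies $\dist_t(\bar m)\to0$, provided $\rho$ is small enough depending on that history.
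\end{enumerate}
\end{thm}

By Example \ref{ex:graphs}, the theorem applies on every regular tree of large enough degree, and to suitable finite-range networks on every finitely generated nonamenable group.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:rhythm}, there are at least two stationary age dependent Hawkes processes on $\R$, and one of them is not mixing in time.
\end{cor}

\begin{proof}
The map $\cG$ sends constant paths continuously to constant paths. By Brouwer's theorem it has a constant fixed point $m_0$, and $\PP_{m_0}$ is stationary. The mixture $T^{-1}\int_0^T\theta^\varphi\PP_{\tilde m}\,d\varphi$ is also a stationary Hawkes process.

Apply Lemma \ref{lem:gap} to the convolution powers $p^{*j}$, whose norms are at most $\rho^j$, and pass to the limit defining $\PP_m$. It follows that $M_t=\lim_j\sum_gp^{*j}(g)Y^g_t$ exists and equals $\cG[m]_t$, $\PP_m$-almost surely. So $M_t$ is deterministic under $\PP_{m_0}$. Under the mixture, $M_t=\tilde m_{t+\varphi}$ with $\varphi$ uniform. This variable is not deterministic, and $M_{t+T}=M_t$, which excludes mixing.
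\end{proof}

\subsection{Proof of Theorem \ref{thm:rhythm}}

We need a deterministic persistence lemma. It adapts the classical theory of hyperbolic periodic orbits to equations with infinite memory, and is proved in the Appendix. We write $\res[m]=m-\cG[m]$.

\begin{lm}\label{lem:persist}
Let $(m^*,\cL)$ be a stable pair with exponent $\gamma$, with $m^*\in\cB$ and $|\kappa(t,s)|\le C_0e^{-2\gamma(t-s)}$. Let $\cG:\cB\to\cB$ commute with time shifts and take values in Lipschitz paths. Let $\ve>0$. Suppose that for all $m,m'$ and $t$, with $\Delta=\ve+\|m-m^*\|_t+\|m'-m^*\|_t$,
\begin{align}
|\cG[m']_t-\cG[m]_t|&\le C_0\int_{-\infty}^te^{-2\gamma(t-s)}|m'_s-m_s|\,ds,\tag{H0}\\
|\cG[m]_t-m^*_t|+\big|\tfrac d{dt}\cG[m]_t-\dot m^*_t\big|&\le C_0\Delta,\tag{H1}\\
\big|\cG[m']_t-\cG[m]_t-(\cL(m'-m))_t\big|&\le C_0\Delta^{1/2}\|m'-m\|_t .\tag{H2}
\end{align}
There are $\ve_0,\eta,\gamma',C>0$, depending only on the pair and on $\gamma,C_0,R$, such that the following holds if $\ve\le\ve_0$.
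\begin{enumerate}
\item If $\dist_0(m)\le\eta$ and $|\res[m]|\le\ve$ on $(0,t]$, then $\dist_t(m)\le C(e^{-\gamma't}+\ve)$.
\item There is a non-constant $T$-periodic $\tilde m=\cG[\tilde m]$ with $|T-T^*|+\sup_{[0,T^*]}|\tilde m-m^*|\le C\ve$. If $\dist_0(m)\le\eta$ and $|\res[m]_t|\le\ve e^{-\gamma t}$ for $t>0$, then $\|m-\theta^\varphi\tilde m\|_t\le C'e^{-\gamma't}$ for some $\varphi$.
\item Suppose that $\tilde m$ is $C^1$ with $\sup|\tilde m|<R$, and that $\cG$ has a derivative $\tilde\cL$ at $\tilde m$, given by an exponentially decaying kernel. Then $(\tilde m,\tilde\cL)$ is a stable pair.
\end{enumerate}
\end{lm}

\begin{proof}[Proof of Theorem \ref{thm:rhythm}]
Take $\bar m=m^*$ in Item 3 of Theorem \ref{thm:closure}. This gives (H0)--(H2) with $\ve=C\rho$ and with $C_0$ independent of the graph. Lemma \ref{lem:persist} provides $\tilde m$. By Item 1 of Theorem \ref{thm:closure}, $\PP_{\tilde m}$ is a $T$-periodic Hawkes process. Its mean input $\tilde m$ is not constant, so it is not stationary. The bound on $X-\tilde m$ follows from \eqref{eq:xi}.

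By Item 2 of Theorem \ref{thm:closure}, the mean input $m$ of the released network satisfies $|\res[m]_t|\le C\rho e^{-\gamma t}$. Hence $\|m-\theta^\varphi\tilde m\|_t\le C'e^{-\gamma't}$ for some $\varphi$. The two total variation bounds of Theorem \ref{thm:closure} give the convergence of the law.

For the last assertion, choose $t_1$ with $\dist_{t_1}(\bar m)\le\eta/2$. By \eqref{eq:G0}, \eqref{eq:G1} and Gronwall's lemma, $\|m-\bar m\|_{t_1}\le C'\rho$. For small $\rho$ we may therefore apply Lemma \ref{lem:persist} from time $t_1$.
\end{proof}

\subsection{Finite networks}

Replace $\Gamma$ by a set of $N$ sites, and replace \eqref{eq:input} by $X^g_t=\sum_{g'}P(g,g')Y^{g'}_t$, where $P$ is doubly stochastic. Let $\rho$ now be the norm of $P$ on the vectors of mean zero. For a uniformly random $D$-regular graph and any $\ve>0$, we have $\rho\le2\sqrt{D-1}/D+\ve$ with probability tending to one \cite{Fr}. Let $\bar X_t=N^{-1}\sum_gX^g_t$. By \cite[Theorem 2.2]{RDL}, each such network converges to a unique stationary regime. Nevertheless the rhythm remains visible for a very long time.

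\begin{thm}\label{thm:finite}
Let $m^*$ be a stable cycle. There is $\eta>0$, and for every $\ve>0$ there are $\rho_2,c_2,t_2,N_2>0$, such that the following holds. If $\rho\le\rho_2$, $N\ge N_2$ and $\dist_0(m^0)\le\eta$, then the network released from $m^0$ satisfies
\[
\PP\big(\dist_t(\bar X)\le\ve\ \text{ for all } t\in[t_2,e^{c_2N}]\big)\ge1-e^{-c_2N}.
\]
\end{thm}

The proof is in the Appendix. It is much simpler than that of Theorem \ref{thm:rhythm}, because it does not control the phase.

\begin{rem}
Consider $D$-regular graphs whose girth tends to infinity. The exploration in Proposition \ref{prop:wp} shows that on bounded time intervals each unit converges in law to a unit of the tree. So, for $D$ large and fixed, Theorem \ref{thm:rhythm} implies that the time needed to approach stationarity diverges with $N$. We expect this time to be of order $N$, but we do not prove it.
\end{rem}

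\subsection{The case of a hard refractory period and an Erlang weight function}

We finish with one inhibitory population ($d=1$) of the type studied in \cite[Section 3.3]{RDL}:
\begin{equation}\label{eq:erlang}
\psi(x,a)=f(x)\one\{a\ge\delta\},\qquad f(x)=2+\tanh(x+2J),\qquad h(t)=-\tfrac12Jt^2e^{-t}.
\end{equation}
Each neuron that is not refractory spikes at a rate between $1$ and $3$.

\begin{prop}\label{prop:erlang}
If $J>8$ is close enough to $8$ and $\delta>0$ is small enough, then the mean-field equation of \eqref{eq:erlang} has a stable cycle. Hence this network has an attracting, non-stationary periodic law on every regular tree of large enough degree.
\end{prop}

\begin{proof}
\emph{Step 1.} Consider first the equation $m=h*f(m)$. With $u=m+2J$ it reads $(\frac d{dt}+1)^3u=-J\tanh u$, which is an ordinary differential equation in $\R^3$. The eigenvalues at $0$ are $-1-J^{1/3}$, $z(J)=-1+J^{1/3}e^{i\pi/3}$ and $\bar z(J)$. The complex pair crosses the imaginary axis at $J=8$, with $\operatorname{Re}z'(8)=1/24$.

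There is no quadratic term. If we insert $u=a+\bar a$ in $u-u^3/3$, the resonant part is $a(1-|a|^2)$. So to cubic order the nonlinearity replaces $J$ by $J(1-|a|^2)$. The cubic coefficient of the normal form is thus $-8z'(8)$, whose real part is negative. By the Hopf theorem \cite[Chapters 3 and 5]{Ku}, for $J$ slightly above $8$ there is a periodic orbit whose nontrivial Floquet multipliers lie inside the unit disc.

Let $m^*$ be the corresponding path and $\cL v=h*(f'(m^*)v)$. A solution of $v=\cL v$ on $(t_0,\infty)$ solves the variational equation of this orbit. If $\gamma<1/2$, its initial data are bounded by $C\|v\|_{t_0}$. So $(m^*,\cL)$ is a stable pair for small $\gamma$.

\emph{Step 2.} For $\delta>0$ we have $\cG_0[m]=h*\bar\lambda$, where the mean rate of an isolated unit solves
\[
\bar\lambda_t=f(m_t)\Big(1-\int_{t-\delta}^t\bar\lambda_s\,ds\Big).
\]
Thus $|\bar\lambda-f(m)|\le9\delta$. For two inputs,
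\[
|\bar\lambda'_t-\bar\lambda_t|\le|m'_t-m_t|+3\int_{t-\delta}^t|\bar\lambda'_s-\bar\lambda_s|\,ds .
\]
For small $\delta$ this gives (H0), and also $\|\bar\lambda'-\bar\lambda\|_t\le2\|m'-m\|_t$. Hence
\[
\big|(\bar\lambda'_t-f(m'_t))-(\bar\lambda_t-f(m_t))\big|\le C\delta\|m'-m\|_t .
\]
Moreover, for $s\le t$,
\[
\big|f(m'_s)-f(m_s)-f'(m^*_s)(m'_s-m_s)\big|\le C\Delta^{1/2}e^{\gamma(t-s)/2}|m'_s-m_s| .
\]
Convolving with $h$ and $h'$, we obtain (H1) and (H2) for $\cG_0$ with $\ve=\delta$. Here we work in the ball of radius $3J+1$, and $C_0$ does not depend on $\delta$. Item 2 of Lemma \ref{lem:persist} gives a periodic solution. It is bounded by $3J$, and it is $C^1$ because $h(0)=0$. By Item 3 it is a stable cycle.
\end{proof}

\section{Appendix}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:persist}]
By shift covariance, (H1) and (H2) also hold with $(m^*,\cL)$ replaced by its shift $(\theta^\varphi m^*,\cL_\varphi)$. In particular $|\res[\theta^\varphi m^*]|\le C_0\ve$. By (H0) and Gronwall's lemma, if $|\res[m]|$ and $|\res[m']|$ are at most $\zeta$ on $(t_0,t_0+\ell]$, then
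\begin{equation}\label{eq:gron}
\|m-m'\|_t\le C_\ell\big(\|m-m'\|_{t_0}+\zeta\big),\qquad t\in[t_0,t_0+\ell].
\end{equation}
By Definition \ref{def:stable} we can fix $\tau$ so large that the following holds, by linearity and Gronwall's lemma. If $v=\cL_\varphi v+a$ on $(t_0,t_0+\tau]$, then for some $|\vartheta|\le C\|v\|_{t_0}$,
\begin{equation}\label{eq:lin}
\|v-\vartheta\,\theta^\varphi\dot m^*\|_{t_0+\tau}\le\tfrac14\|v\|_{t_0}+C\sup|a| .
\end{equation}

\emph{Step 1. Contraction up to a shift.} We claim the following for a small fixed $\eta$ and all $\ve,\zeta\le\eta$. Suppose that $\dist_{t_0}(m')\le2\eta$ and $\|m-m'\|_{t_0}\le2\eta$. Suppose also that $|\res[m]_t|\le\zeta$ on $(t_0,t_0+\tau]$ and $\|\res[m']\|_t\le\zeta$ on $(t_0,t_0+\tau+1]$. Then for some $|\vartheta|\le C\|m-m'\|_{t_0}$,
\begin{equation}\label{eq:window}
\|m-\theta^\vartheta m'\|_{t_0+\tau}\le\tfrac12\|m-m'\|_{t_0}+C\zeta .
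\end{equation}
Indeed, by \eqref{eq:gron} both paths stay within $C\eta$ of one shift $\theta^\varphi m^*$ on these intervals. By (H2) and \eqref{eq:gron}, $v=m-m'$ solves $v=\cL_\varphi v+a$ with $|a|\le C\eta^{1/2}\|v\|_{t_0}+C\zeta$. Take $\vartheta$ from \eqref{eq:lin}. Write $m'=\cG[m']+\res[m']$ and use the bound on the derivative in (H1). This gives
\[
\|\theta^\vartheta m'-m'-\vartheta\,\theta^\varphi\dot m^*\|_{t_0+\tau}\le|\vartheta|\big(C\eta+\operatorname{osc}(|\vartheta|)\big)+C\zeta,
\]
where $\operatorname{osc}$ is the modulus of continuity of $\dot m^*$. Together with \eqref{eq:lin}, this proves \eqref{eq:window} when $\eta$ is small.

\emph{Step 2. Item 1.} Apply \eqref{eq:window} repeatedly, with $m'$ a shift of $m^*$ and $\zeta=C\ve$. If $\ve_0$ is small compared with $\eta$, we get $\dist_{j\tau}(m)\le2^{-j}\eta+C\ve$. Then use \eqref{eq:gron} between the times $j\tau$. We fix $\gamma'<\min(\gamma,\tau^{-1}\log2)$.

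\emph{Step 3. Item 2.} Let $m$ be as in Item 2. Then $\|\res[m]\|_t\le Ce^{-\gamma t}$ for $t\ge0$, and $\dist_t(m)\le C\ve$ for large $t$. Let $m'$ be another path with $\|\res[m']\|_t\le Ce^{-\gamma t}$. Suppose that $\|m-m'\|_{t_0}\le C\ve$ at a time $t_0$ so large that $e^{-\gamma't_0}\le\ve$. Apply \eqref{eq:window} on successive intervals, shifting $m'$ each time. The distances $\alpha_j$ at the times $t_0+j\tau$ satisfy $\alpha_{j+1}\le\alpha_j/2+C\ve e^{-\gamma j\tau}$. So $\alpha_j\le C\ve e^{-\gamma'j\tau}$, and the shifts sum to some $|\vartheta|\le C\ve$. The path $\cG[m']$ is uniformly Lipschitz by (H1). With \eqref{eq:gron} we conclude that
\begin{equation}\label{eq:asy}
\|m-\theta^\vartheta m'\|_t\le C'e^{-\gamma't}.
\end{equation}

At least one such $m$ exists: solve $m=\cG[m]$ for $t>0$ with history $m^*$, by Picard iteration and (H0). Take $m'=\theta^{T^*}m$. By \eqref{eq:gron}, $\|m-m'\|_{t_0}\le C\ve$ for large $t_0$. So \eqref{eq:asy} gives $\|m-\theta^Tm\|_t\le C'e^{-\gamma't}$ with $|T-T^*|\le C\ve$. Hence $\theta^{jT}m$ converges, in every $\|\cdot\|_t$, to a $T$-periodic path $\tilde m$. By (H0), $\tilde m=\cG[\tilde m]$. Also $\dist_t(\tilde m)\le C\ve$ for all $t$. After shifting $\tilde m$, \eqref{eq:gron} gives $\|\tilde m-m^*\|_t\le C\ve$ for $t\in[0,T^*]$. In particular $\tilde m$ is not constant.

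Now let $m$ be any path as in Item 2. At a large time $t_0$ it is within $C\ve$ of a shift of $m^*$, and hence of a shift $m'$ of $\tilde m$. So \eqref{eq:asy} applies.

\emph{Step 4. Item 3.} Given $t_0$, choose $\varphi$ such that $\|\tilde m-\theta^\varphi m^*\|_t\le C\ve$ on $[t_0,t_0+\tau]$. On this interval (H1) gives $\|\dot{\tilde m}-\theta^\varphi\dot m^*\|_t\le C\ve$. Differentiating (H2) gives $|(\tilde\cL v-\cL_\varphi v)_t|\le C\ve^{1/2}\|v\|_t$. Differentiating (H0) gives the bound \eqref{eq:gron} for solutions of $v=\tilde\cL v$. By \eqref{eq:lin}, such solutions satisfy
\[
\|v-\vartheta\dot{\tilde m}\|_{t_0+\tau}\le\tfrac12\|v\|_{t_0}\quad\text{for some }|\vartheta|\le C\|v\|_{t_0}.
\]
Differentiating $\theta^r\tilde m=\cG[\theta^r\tilde m]$ in $r$ shows that $\dot{\tilde m}=\tilde\cL\dot{\tilde m}$. We may therefore iterate, and we obtain Definition \ref{def:stable} with exponent $\gamma'$.
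\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We apply Item 1 of Lemma \ref{lem:persist} to $\cG_0$ and the random path $\bar X\in\cB$. By a union bound, it suffices to show that for every $\ve>0$, if $\rho$ is small enough,
\[
\PP\Big(\sup_{t\le u\le t+1}|\bar X_u-\cG_0[\bar X]_u|>\ve\Big)\le C'e^{-c'N}\quad\text{uniformly in }t\ge0 .
\]
For $u\ge0$ we have $\bar X_u=N^{-1}\sum_gY^g_u$. For all $u$, the definition of $\rho$ gives $N^{-1}\sum_g|X^g_u-\bar X_u|\le C\rho$.

Fix a large $\ell$ and a small $\zeta$, and let $I=[t-\ell,t]$. The path $\bar X$ is deterministic on $\R_-$, and its variation on $I\cap\R_+$ is at most $C(\ell+1)$. So there is a deterministic finite set $\mathcal N\subset\cB$, whose size depends only on $\ell$ and $\zeta$, which always contains some $m$ with $\int_I|\bar X-m|\le\zeta$.

Fix $m\in\mathcal N$. For each unit $i$, drive an isolated unit by $m$ and $\pi^i$. The two have the same spikes on $[t-\ell/2,t]$ if $i$ renews in $[t-\ell,t-\ell/2)$ and has no discordant point in $I$, in the sense of Lemma \ref{lem:isolated}. Let $U$ be the total number of discordant points in $I$. Its compensator $U^c$ is at most $CN(\ell\rho+\int_I|\bar X-m|)$. Since $\E\exp(U-(e-1)U^c)\le1$, we have $U\le2U^c+\zeta N$ except with probability $e^{-\zeta N}$.

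By Hoeffding's inequality, two more bounds hold except with probability $C'e^{-c'N}$. The fraction of units that fail to renew is at most $Ce^{-c\ell}+\zeta$. The average output of the isolated units at time $t$ is within $\zeta$ of $\cG_0[m]_t$. A union bound over $\mathcal N$ and \eqref{eq:G0} now give, except with probability $C'e^{-c'N}$,
\[
|\bar X_t-\cG_0[\bar X]_t|\le C(e^{-c\ell}+\ell\rho+\zeta).
\]
On a time interval of length $\zeta$, the path $\cG_0[\bar X]$ moves by at most $C\zeta$. So does $\bar X$, unless the PRMs have more than $2d\Lambda\zeta N$ points with marks below $\Lambda$ there, which has exponentially small probability. We conclude by a union bound over a grid of mesh $\zeta$, choosing $\ell$, then $\zeta$, then $\rho$.
\end{proof}

\subsection{Results about counting processes}

The first lemma is the spectral gap of Bernoulli shifts; see \cite{KT,LN}. We include a proof for completeness.

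\begin{lm}\label{lem:gap}
Let $p$ be a probability on $\Gamma$ whose operator has norm at most $\rho$. Let $W$ be a square integrable function of the PRMs, and let $W^g=W((\pi^{gx})_{x\in\Gamma})$. Then $\sum_gp(g)W^g$ and $\sum_gp(g^{-1})W^g$ have variance at most $\rho^2\operatorname{Var}W$.
\end{lm}

\begin{proof}
Let $W=\sum_SW_S$ be the orthogonal Hoeffding decomposition over finite sets of sites, and put
\[
a_W(x)=\Big(\sum_{S\ni x}\frac{\E W_S^2}{|S|}\Big)^{1/2}.
\]
Then $\sum_xa_W(x)^2=\operatorname{Var}W$ and $a_{W^g}(x)=a_W(g^{-1}x)$. For each $x$, the map $W\mapsto a_W(x)$ is a seminorm. So the function $a$ associated with $\sum_gp(g)W^g$ is at most $\sum_gp(g)a_W(g^{-1}x)$. This convolution operator is conjugate to $P$ by inversion, so its norm is at most $\rho$. Replacing $p(g)$ by $p(g^{-1})$ replaces the operator by its adjoint.
\end{proof}

The second lemma is Dynkin's formula for the forced network, in the notation of Section \ref{sec:closure}.

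\begin{lm}\label{lem:var}
Let $G$ be a bounded function of the spikes up to time $t$ at a finite set $S$ of sites. Then
\[
\sum_j\sup_{s\in[t_0,t]}\sup_z|\phi^j_s[G](z)|\le C'|S|\sup|G|,
\]
and each $\phi^j_s[G]$ is a uniform limit of functions of finitely many sites. Let $Z$ be any random configuration whose units have no common spikes and have uniformly bounded intensities on $(s,t]$ in some filtration. Then, with convergence in $L^1$,
\begin{equation}\label{eq:var}
G(Z)=V_s[G](Z)+\sum_j\int_s^t\phi^j_r[G](Z)\,\big(Z^j(dr)-\lambda^j_r(Z)\,dr\big).
\end{equation}
\end{lm}

\begin{proof}
Use the exploration of Proposition \ref{prop:wp}, which does not depend on $z$. A spike of $j$ can affect $G$ only if the site of $j$ is reached. This gives the first bound.

For a finite set $B\supset S$, delete all spikes outside $B$, and let $V^B$, $\phi^{j,B}$, $\lambda^{j,B}$ be the corresponding functionals. They depend only on the sites of $B$, and $\phi^{j,B}$ obeys the same bound as $\phi^j$. The difference $|V^B-V|$ is at most $2\sup|G|$ times the probability that the exploration leaves $B$. So $V^B\to V$ and $\phi^{j,B}\to\phi^j$ uniformly as $B\uparrow\Gamma$.

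In the finite system, condition on the first spike after time $r$. This shows that, between spikes, $r\mapsto V^B_r(Z)$ is absolutely continuous with derivative $-\sum_j\lambda^{j,B}_r\phi^{j,B}_r$, the sum being over the units in $B$. At a spike of $j$ it jumps by $\phi^{j,B}_r$. Since $V^B_t=G$, this is \eqref{eq:var} for the finite system. Now let $B\uparrow\Gamma$ and use dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} {\sc Agathe-Nerine, Z.} Multivariate Hawkes processes on inhomogeneous random graphs. {\em Stochastic Process. Appl.} 152 (2022).

\bibitem{Av} {\sc Avni, Y., Fruchart, M., Martin, D., Seara, D., Vitelli, V.} Dynamical phase transitions in the nonreciprocal Ising model. arXiv:2409.07481, 2024.

\bibitem{Br} {\sc Br\'emaud, P.} {\em Point Processes and Queues.} Springer, 1981.

\bibitem{BM} {\sc Br\'emaud, P., Massouli\'e, L.} Stability of nonlinear Hawkes processes. {\em Ann. Probab.} 24 (1996), 1563--1588.

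\bibitem{BH} {\sc Brunel, N., Hakim, V.} Fast global oscillations in networks of integrate-and-fire neurons with low firing rates. {\em Neural Comput.} 11 (1999), 1621--1671.

\bibitem{Ch} {\sc Chevallier, J.} Mean-field limit of generalized Hawkes processes. {\em Stochastic Process. Appl.} 127 (2017), 3870--3912.

\bibitem{Co} {\sc Coppini, F.} Long time dynamics for interacting oscillators on graphs. {\em Ann. Appl. Probab.} 32 (2022).

\bibitem{DFH} {\sc Delattre, S., Fournier, N., Hoffmann, M.} Hawkes processes on large networks. {\em Ann. Appl. Probab.} 26 (2016), 216--261.

\bibitem{DL} {\sc Ditlevsen, S., L\"ocherbach, E.} Multi-class oscillating systems of interacting neurons. {\em Stochastic Process. Appl.} 127 (2017), 1840--1869.

\bibitem{Fr} {\sc Friedman, J.} A proof of Alon's second eigenvalue conjecture and related problems. {\em Mem. Amer. Math. Soc.} 195 (2008).

\bibitem{GL} {\sc Galves, A., L\"ocherbach, E.} Infinite systems of interacting chains with memory of variable length. {\em J. Stat. Phys.} 151 (2013), 896--921.

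\bibitem{JK} {\sc Jahnel, B., K\"ulske, C.} A class of nonergodic interacting particle systems with unique invariant measure. {\em Ann. Appl. Probab.} 24 (2014).

\bibitem{KT} {\sc Kechris, A.S., Tsankov, T.} Amenable actions and almost invariant sets. {\em Proc. Amer. Math. Soc.} 136 (2008), 687--697.

\bibitem{Ke1} {\sc Kesten, H.} Symmetric random walks on groups. {\em Trans. Amer. Math. Soc.} 92 (1959), 336--354.

\bibitem{Ke2} {\sc Kesten, H.} Full Banach mean values on countable groups. {\em Math. Scand.} 7 (1959), 146--156.

\bibitem{Ku} {\sc Kuznetsov, Y.A.} {\em Elements of Applied Bifurcation Theory.} Third edition, Springer, 2004.

\bibitem{LRW} {\sc Lacker, D., Ramanan, K., Wu, R.} Local weak convergence for sparse networks of interacting processes. {\em Ann. Appl. Probab.} 33 (2023).

\bibitem{LN} {\sc Lyons, R., Nazarov, F.} Perfect matchings as IID factors on non-amenable groups. {\em European J. Combin.} 32 (2011), 1115--1125.

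\bibitem{MS} {\sc Maes, C., Shlosman, S.} Rotating states in driven clock- and XY-models. {\em J. Stat. Phys.} 144 (2011), 1238--1246.

\bibitem{Mo} {\sc Mountford, T.S.} A coupling of infinite particle systems. {\em J. Math. Kyoto Univ.} 35 (1995), 43--52.

\bibitem{PPS} {\sc Pakdaman, K., Perthame, B., Salort, D.} Relaxation and self-sustained oscillations in the time elapsed neuron network model. {\em SIAM J. Appl. Math.} 73 (2013), 1260--1279.

\bibitem{RDL} {\sc Raad, M.B., Ditlevsen, S., L\"ocherbach, E.} Stability and mean-field limits of age dependent Hawkes processes. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020); arXiv:1806.06370.

\bibitem{RV} {\sc Ram\'irez, A.F., Varadhan, S.R.S.} Relative entropy and mixing properties of interacting particle systems. {\em J. Math. Kyoto Univ.} 36 (1996), 869--875.

\end{thebibliography}
\end{document}
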